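\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Or}{\mathcal{O}_r}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\title{Winding number and iterated Mycielski graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1999, Chang, Huang and Zhu conjectured that the $t$-th iterated Mycielskian of $K_n$ has circular chromatic number $n+t$ whenever $n\geq t+2$. Simonyi and Tardos confirmed this when $n+t$ is even. When $n+t$ is odd, the known results need $n$ to be exponential in $t$.

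In this work we prove the equality for all $n\geq 4t-1$. As it fails for $n=t+1$, this settles the order of growth of the threshold: it is linear in $t$, and the conjecture is correct up to a factor of 4. The conjectured constant itself is not reached.

The proof is a parity argument on the even cycles that wind exactly once around the circle of colors. It also applies when $K_n$ is replaced by any graph that has $4t-1$ universal vertices and whose chromatic number attains the topological lower bound.
\end{abstract}

\section{Introduction}

In 1955, Mycielski \cite{My55} introduced an operation $M$ which raises the chromatic number of a graph by exactly 1 and creates no triangle in a triangle-free graph. Its effect on the circular chromatic number $\chi_c$, defined by Vince \cite{V88} and satisfying $\chi-1<\chi_c\leq\chi$, is much less regular. For example, $M(K_2)$ is the 5-cycle and has circular chromatic number $\frac52$, while that of $M^2(K_2)$ is 4. Chang, Huang and Zhu \cite{CHZ99} conjectured that this irregularity disappears when one starts from a large enough clique:
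\[
\chi_c(M^t(K_n))=\chi(M^t(K_n))=n+t\qquad\text{for all } n\geq t+2.
\]
They proved this for $t=1,2$ (see also \cite{F04}). Let $n(t)$ be the least integer such that the equality holds for all $n\geq n(t)$. That $n(t)$ exists was shown by Hajiabolhassan and Zhu \cite{HZ03}, who obtained $n(t)\leq 2^t+2$. Liu \cite{L04} improved this to $2^{t-1}+2t-2$ for $t\geq2$, and Ma and Cai \cite{MC08} to $\lceil\frac{11}{12}2^{t-1}+2t+\frac13\rceil$ for $t\geq 4$. In another direction, Simonyi and Tardos \cite{ST06} used Ky Fan's lemma \cite{F52} to prove the conjecture whenever $n+t$ is even. They also showed that, when the topological lower bound on $\chi$ is odd, it is not by itself a lower bound on $\chi_c$. To our knowledge, no bound on $n(t)$ better than exponential was known.

Here we prove that $n(t)\leq 4t-1$, which improves the earlier bounds for every $t\geq5$. Since $n(t)\geq t+2$, we conclude that $n(t)=\Theta(t)$. This falls short of the full conjecture: we do not decide the cases where $n+t$ is odd and $t+3\leq n\leq 4t-2$.

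We borrow the language of winding numbers from the method of Naserasr, Pujol and Wang \cite{NPW26}, which explains Youngs' theorem \cite{Y96} and its relatives as follows. A circular coloring is extended to a continuous mapping. If the circle is short, then the winding of certain cycles is forced, and this contradicts a parity constraint coming from the topology of the graph. In \cite{NPW26} these cycles are, typically, the faces of an embedding. We use instead cycles that wind once around the circle and have as many edges as the circle allows. What is forced is the number of edges that such a cycle has between two given points. The parity constraint is supplied by the Borsuk--Ulam theorem. The cycles themselves are the zig-zags of \cite{ST06} and \cite{Me05}. The use of the room left on the circle around universal vertices goes back to \cite{F04,HZ03,L04}. Chen \cite{C11} earlier overcame the parity barrier for Kneser graphs, by a different refinement of Ky Fan's lemma.

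All graphs are finite and simple. For the topological background we refer to \cite{Ma03}. Terminology is fixed in the next two subsections. In Section~\ref{sec:general} we describe how spheres in a graph produce cycles of winding number 1. The lower bounds are proved in Section~\ref{sec:lower}, first for general graphs and then for Mycielski graphs. A coloring showing that $n(t)\geq t+2$ is given in Section~\ref{sec:examples}.

\subsection{Mycielski graphs}

The \emph{Mycielskian} $M(G)$ is obtained from $G$ by adding, for each vertex $v$, a \emph{shadow} $v'$ adjacent to the neighbors of $v$ in $G$, and then an \emph{apex} adjacent to all the shadows. We set $M^0(G)=G$ and $M^t(G)=M(M^{t-1}(G))$.

There are two kinds of vertices in $M^t(G)$. The \emph{copies} of a vertex $v$ of $G$ are $v$ and its iterated shadows. We write them as $(v,S)$, where $S\subseteq\{1,\dots,t\}$ is the set of steps at which a shadow was taken, so that $v=(v,\emptyset)$. The \emph{roots of generation $j$} are the apex added at step $j$ and its iterated shadows. The following is immediate by induction on $t$.

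\begin{observation}\label{obs:structure}
Two copies $(v,S)$ and $(w,S')$ are adjacent if and only if $vw\in E(G)$ and $S\cap S'=\emptyset$. A root of generation $j$ is adjacent to $(v,S)$ only if $j\in S$. Two roots of the same generation are not adjacent.
\end{observation}

A vertex of $G$ is \emph{universal} if it is adjacent to all other vertices of $G$. If $x$ is universal in $G$, then each non-neighbor of $x$ in $M^t(G)$ is a root or a copy of $x$, and the copies of $x$ form an independent set.

\subsection{Winding number}

Let $\Or$ be a circle of circumference $r$, whose points we identify with $[0,r)$ in clockwise order. For $a,b\in\Or$ let $d(a,b)$ be the length of the clockwise arc from $a$ to $b$. A set of points is \emph{spread} if $d(a,b)\geq1$ for every ordered pair of distinct points in it. A \emph{circular $r$-coloring} of $G$ is a mapping $\phi:V(G)\to\Or$ which sends the ends of each edge to a spread set of two points. The least $r$ for which there is one is $\chi_c(G)$. By stretching the circle, there is one for every larger $r$ as well.

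Given a directed cycle of $G$, its \emph{clockwise extension} maps each edge $uv$ to the clockwise arc from $\phi(u)$ to $\phi(v)$. The \emph{winding number} is the total length of these arcs divided by $r$. If it is 1, then the colors of the cycle appear on $\Or$ in the order of the cycle and form a spread set. We call the arcs between consecutive points of a spread set its \emph{gaps}.

\begin{observation}\label{obs:count}
Let $m$ be an integer, let $r<m$, and let $P$ be a spread set on $\Or$. Then $|P|\leq m-1$. If $|P|=m-1$, then for distinct $a,b\in P$ the clockwise arc from $a$ to $b$ consists of exactly $\lfloor d(a,b)\rfloor$ gaps. In particular each gap is shorter than 2.
\end{observation}

\begin{proof}
Each gap has length at least 1, so $|P|\leq r<m$. If $|P|=m-1$ and the arc consists of $k$ gaps, then $k\leq d(a,b)\leq r-(m-1-k)<k+1$.
\end{proof}

In other words, two cycles of length $m-1$ and winding number 1 which both pass through $a$ and $b$ have the same number of edges between these points. Otherwise, exchanging their arcs would give a closed walk of winding number 1 with at least $m$ edges.

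\section{General setting}\label{sec:general}

A \emph{signed weighting} of $G$ is a nonzero vector $p\in\mathbb{R}^{V(G)}$ such that $uv\in E(G)$ whenever $p_u>0>p_v$. The set of all signed weightings is denoted by $B(G)$. Up to scaling, this is the box complex $B_0(G)$ of \cite{ST06}. The \emph{support} of $p$ is the set of vertices of nonzero weight, and the \emph{sign} of such a vertex is the sign of its weight. We write $p\preceq q$ if every vertex in the support of $p$ is in the support of $q$ and has the same sign there.

A \emph{$d$-sphere in $G$} is a continuous mapping $\Phi:S^d\to B(G)$ which is odd, that is, $\Phi(-z)=-\Phi(z)$. By continuity,
\begin{equation}\label{eq:semi}
\Phi(z)\preceq\Phi(z')\quad\text{for all $z'$ close enough to $z$.}
\end{equation}
We say that $G$ is \emph{topologically tight} if there is a $(\chi(G)-1)$-sphere in $G$. Complete graphs are topologically tight because $B(K_n)=\mathbb{R}^n\setminus\{0\}$. So are Kneser and Schrijver graphs \cite{ST06}, and joins of topologically tight graphs.

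We use the Borsuk--Ulam theorem in the following standard form. A set $X\subseteq S^d$ with $X=-X$ is called \emph{two-sided} if there is an odd, locally constant function $X\to\{+1,-1\}$.

\begin{lemma}\label{lem:BU}
The sphere $S^d$ is not the union of $d$ two-sided sets.
\end{lemma}

\begin{proof}
Suppose $X_1,\dots,X_d$ are such sets. Let $P_i$ be the part of $X_i$ where its function is $+1$, so that $X_i=P_i\cup(-P_i)$. Define $f_i(z)=\dist(z,-P_i)-\dist(z,P_i)$, with $f_i=0$ if $X_i$ is empty. Then $f_i$ is continuous and odd. It does not vanish on $X_i$, because the function on $X_i$ is locally constant. Thus $(f_1,\dots,f_d)$ is a continuous odd mapping $S^d\to\mathbb{R}^d$ with no zero, contradicting the Borsuk--Ulam theorem.
\end{proof}

Now fix a circular $r$-coloring $\phi$ of $G$. An \emph{alternating sequence} of $p\in B(G)$ is a sequence $v_1,\dots,v_k$ of vertices in its support, with alternating signs, such that $0\leq\phi(v_1)<\dots<\phi(v_k)<r$. Let $\alt(p)\geq1$ be the largest number of terms in such a sequence. Vertices of opposite signs are adjacent, which gives the following.

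\begin{observation}\label{obs:cycle}
An alternating sequence with an even number $k\geq4$ of terms is a cycle of $G$ whose clockwise extension has winding number 1. In particular its colors form a spread set.
\end{observation}

Vertices of the support that have the same color are not adjacent, so they have the same sign. Let $\lead(p)$ be the sign of the vertices of the support whose color is smallest. Every longest alternating sequence starts with this sign, as otherwise it could be extended. The second part of the next proposition is a form of the Zig-zag Theorem of \cite{ST06}.

\begin{proposition}\label{prop:zigzag}
Let $\Phi$ be a $d$-sphere in $G$. For each $k$ the set $A_k=\{z:\alt(\Phi(z))=k\}$ is two-sided. Consequently, $\alt(\Phi(z))\geq d+1$ for some $z$.
\end{proposition}

\begin{proof}
The function $z\mapsto\lead(\Phi(z))$ is odd. If $p\preceq q$ and $\alt(p)=\alt(q)$, then a longest alternating sequence of $p$ is also a longest one of $q$, and hence $\lead(p)=\lead(q)$. By \eqref{eq:semi}, the function is locally constant on $A_k$. By Lemma~\ref{lem:BU}, the sets $A_1,\dots,A_d$ do not cover $S^d$.
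\end{proof}

\section{Lower bound on the circular chromatic number}\label{sec:lower}

Given an $(m-1)$-sphere in $G$, we look for conditions which imply $\chi_c(G)\geq m$. The two parities of $m$ are treated separately.

\subsection{Even number of colors}

Here nothing more is needed. The following is due to Simonyi and Tardos \cite{ST06}, and for Schrijver graphs independently to Meunier \cite{Me05}.

\begin{corollary}\label{cor:even}
If $m\geq4$ is even and there is an $(m-1)$-sphere in $G$, then $\chi_c(G)\geq m$.
\end{corollary}

\begin{proof}
Given a circular $r$-coloring, Proposition~\ref{prop:zigzag} provides an alternating sequence with $m$ terms. Its colors form a spread set by Observation~\ref{obs:cycle}, so $r\geq m$.
\end{proof}

\subsection{Odd number of colors}

Throughout this subsection $m\geq5$ is odd and $\phi$ is a circular $r$-coloring of $G$, where $m-1<r<m$. The previous proof breaks down, since the two ends of an alternating sequence with $m$ terms have the same sign. We work instead with the cycles of length $m-1$.

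A signed weighting $p$ is \emph{full} if $\alt(p)\geq m-1$. The \emph{window} $W(x)$ of a vertex $x$ is the open arc of length 2 centered at $\phi(x)$. No neighbor of $x$ has its color in $W(x)$. If $p$ is full, then by Observations~\ref{obs:count} and~\ref{obs:cycle} every window contains the color of some vertex in the support of $p$.

A vertex $x$ of $G$ is an \emph{anchor} of a full weighting $p$ if all the vertices of the support whose color is in $W(x)$ have the same sign. This sign is then denoted by $\varepsilon_p(x)$. We do not require $x$ to be in the support. The key fact is that the relative sign of two adjacent anchors does not depend on $p$.

\begin{proposition}\label{prop:anchors}
If two adjacent vertices $x$ and $y$ are anchors of a full weighting $p$, then
\[
\varepsilon_p(x)\,\varepsilon_p(y)=(-1)^{\lfloor d(\phi(x),\phi(y))\rfloor}.
\]
\end{proposition}

\begin{proof}
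Let $C$ be an alternating sequence of $p$ with $m-1$ terms, viewed as a cycle of winding number 1. The window $W(x)$ contains the color of at least one vertex of $C$. If it contained two, then, being an arc, it would contain the colors of two consecutive vertices of $C$. These have opposite signs, which is impossible as $x$ is an anchor. So exactly one vertex $v_x$ of $C$ has its color in $W(x)$, and its sign is $\varepsilon_p(x)$. Define $v_y$ in the same way, and let
\[
P=\{\phi(v): v\in C,\ v\neq v_x,\ v\neq v_y\}\cup\{\phi(x),\phi(y)\}.
\]
The points of the first set lie outside both windows, and $x$ is adjacent to $y$. Hence $P$ is spread. By Observation~\ref{obs:count} we have $|P|\leq m-1$, so $v_x\neq v_y$ and $|P|=m-1$.

We obtain $P$ from $\phi(C)$ in two moves. First slide $\phi(v_x)$ to $\phi(x)$ inside $W(x)$, which contains no other point of $\phi(C)$. Then slide $\phi(v_y)$ to $\phi(y)$ inside $W(y)$, which contains neither $\phi(x)$ nor another point of $\phi(C)$. No point passes another one, so the cyclic order is unchanged. Therefore the number of edges of $C$ from $v_x$ to $v_y$ equals the number of gaps of $P$ from $\phi(x)$ to $\phi(y)$. By Observation~\ref{obs:count} this number is $\lfloor d(\phi(x),\phi(y))\rfloor$, and the sign changes along each edge of $C$.
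\end{proof}

We are now ready for the parity argument.

\begin{theorem}\label{thm:general}
Let $\Phi$ be an $(m-1)$-sphere in $G$, let $X$ be a clique of $G$, and let $q\in B(G)$ be full. Then there is a point $z$ such that $\Phi(z)$ is full and no vertex of $X$ is an anchor of both $q$ and $\Phi(z)$.
\end{theorem}

\begin{proof}
Let $F$ be the set of points $z\in S^{m-1}$ for which $\Phi(z)$ is full, and note that $F=-F$. Assume to the contrary that, for each $z\in F$, some $x\in X$ is an anchor of both $q$ and $\Phi(z)$. Using such an $x$, define
\[
s(z)=\varepsilon_{\Phi(z)}(x)\,\varepsilon_q(x).
\]
We make three observations.
\begin{enumerate}
\item The value $s(z)$ does not depend on the choice of $x$. Indeed, if $y$ is another choice, then $x$ and $y$ are adjacent, and Proposition~\ref{prop:anchors} gives $\varepsilon_{\Phi(z)}(x)\varepsilon_{\Phi(z)}(y)=\varepsilon_q(x)\varepsilon_q(y)$.
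\item The function $s$ is odd, since $p$ and $-p$ have the same anchors with opposite signs.
\item The function $s$ is locally constant. Let $z\in F$, and let $z'\in F$ be so close to $z$ that $\Phi(z)\preceq\Phi(z')$. Choose a common anchor $x\in X$ of $q$ and $\Phi(z')$. The vertices in the support of $\Phi(z)$ with color in $W(x)$ form a nonempty set, and each of them has the same sign in $\Phi(z')$. Thus $x$ is also an anchor of $\Phi(z)$, with the same sign, and $s(z)=s(z')$.
\end{enumerate}
So $F$ is two-sided. Together with the sets $A_1,\dots,A_{m-2}$ of Proposition~\ref{prop:zigzag}, it gives a cover of $S^{m-1}$ by $m-1$ two-sided sets. This contradicts Lemma~\ref{lem:BU}.
\end{proof}

Informally, the topology forces the cycles of winding number 1 to turn around the circle until the two signs have been exchanged. A cycle that keeps an anchor in common with $q$ cannot turn that far.

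\subsection{Iterated Mycielskians}

To apply Theorem~\ref{thm:general} we need a sphere in which the full weightings have many anchors. That the Mycielski construction suspends spheres goes back to Stiebitz \cite{S85} (see also \cite{GJS04,ST06}). The additional point here is that each weighting needs at most $t$ of the $2^t-1$ roots. This is where the exponential dependence on $t$ disappears.

\begin{lemma}\label{lem:sphere}
Suppose there is a $d$-sphere in $G$. Then for each $t\geq0$ there is a $(d+t)$-sphere $\Phi_t$ in $M^t(G)$ such that the support of each $\Phi_t(z)$ contains at most $t$ roots.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being the assumption. Let $v_1,\dots,v_N$ be the vertices of $M^{t-1}(G)$, let $u$ be the apex added at step $t$, and let $e_v$ be the unit vector of a vertex $v$. We view $S^{d+t}$ as $S^{d+t-1}\times[-2,2]$ with each of the two ends collapsed to a point. The antipode of $(z,h)$ is $(-z,-h)$.

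Given $z$, let $p=\Phi_{t-1}(z)$, and put $p_k^+=\max(p_{v_k},0)$ and $p_k^-=\max(-p_{v_k},0)$. For $0\leq h\leq 1$ we move the positive weights to the shadows, one vertex at a time. That is, with $\lambda_k=\min(1,\max(0,Nh-k+1))$, we set
\[
\Phi_t(z,h)=\sum_{k=1}^N\Big((1-\lambda_k)p_k^+\,e_{v_k}+\lambda_kp_k^+\,e_{v_k'}-p_k^-\,e_{v_k}\Big).
\]
For $1\leq h\leq 2$ we set
\[
\Phi_t(z,h)=(2-h)\,\Phi_t(z,1)-(h-1)\,e_u,
\]
and for $h<0$ we set $\Phi_t(z,h)=-\Phi_t(-z,-h)$. Since $\Phi_t(z,0)=\Phi_{t-1}(z)$ is odd in $z$ and $\Phi_t(z,2)=-e_u$, this is a continuous odd mapping on $S^{d+t}$. It never vanishes. By symmetry, it is enough to check the remaining properties for $h\geq0$.

Each positive vertex of $\Phi_t(z,h)$ is a positive vertex of $p$ or the shadow of one. Each negative vertex is a negative vertex of $p$ or is $u$, and $u$ occurs only when all the positive vertices are shadows. Thus vertices of opposite signs are adjacent, and $\Phi_t(z,h)\in B(M^t(G))$.

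Finally, a shadow $v_k'$ is a root if and only if $v_k$ is. For $h\leq1$ there is at most one $k$ with $0<\lambda_k<1$, so at most one vertex is in the support together with its shadow. For $h>1$ there is no such vertex, but $u$ is added. In both cases the support has at most one more root than that of $p$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $t\geq1$ and let $G$ be a topologically tight graph with at least $4t-1$ universal vertices. Then $\chi_c(M^t(G))=\chi(M^t(G))=\chi(G)+t$.
\end{theorem}

\begin{proof}
Let $m=\chi(G)+t=\chi(M^t(G))$, and note that $m\geq4$. We must show that $\chi_c(M^t(G))\geq m$. Lemma~\ref{lem:sphere} gives an $(m-1)$-sphere $\Phi_t$ in $M^t(G)$, so Corollary~\ref{cor:even} applies if $m$ is even. Assume then that $m$ is odd and, towards a contradiction, that $\phi$ is a circular $r$-coloring of $M^t(G)$ with $m-1<r<m$.

Since $M^{t-1}(G)$ is a subgraph of $M^t(G)$, the mapping $\Phi_{t-1}$ is an $(m-2)$-sphere in $M^t(G)$. By Proposition~\ref{prop:zigzag}, it takes a value $q$ which is full. Let $X$ be the clique formed by the universal vertices of $G$. By Theorem~\ref{thm:general}, there is a full weighting $p=\Phi_t(z)$ such that no vertex of $X$ is an anchor of both $q$ and $p$. Let $R$ be the set of roots in the supports of $q$ and $p$. By Lemma~\ref{lem:sphere},
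\[
|R|\leq (t-1)+t=2t-1.
\]

Let $x\in X$. As $x$ fails to be an anchor of $q$ or of $p$, the support of that weighting has two vertices of opposite signs whose colors are in $W(x)$. They are adjacent to each other, and neither is adjacent to $x$. By Observation~\ref{obs:structure}, each of them is a root or a copy of $x$, and they are not both copies of $x$. Hence $W(x)$ contains the color of a member of $R$.

On the other hand, $\phi(X)$ is spread, so an open arc of length 2 contains at most two of its points. Thus each point of $\Or$ is in the windows of at most two vertices of $X$. It follows that $|X|\leq2|R|\leq4t-2$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
If $t\geq1$ and $n\geq4t-1$, then $\chi_c(M^t(K_n))=n+t$.
\end{corollary}

For $t=1$ this is the sharp condition $n\geq3$ of \cite{CHZ99}. Theorem~\ref{thm:main} also applies, for example, to the join of $K_{4t-1}$ with any Kneser or Schrijver graph.

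\section{Examples}\label{sec:examples}

The following coloring shows that the bound $t+2$ in the conjecture cannot be lowered. For $t=1$ it is the circular $\frac52$-coloring of the 5-cycle. We include it for completeness, with no claim of priority.

\begin{proposition}\label{prop:example}
For every $t\geq1$ we have $\chi_c(M^t(K_{t+1}))\leq 2t+\frac12$, whereas $\chi(M^t(K_{t+1}))=2t+1$.
\end{proposition}

\begin{proof}
Let $r=2t+\frac12$ and let the vertices of $K_{t+1}$ be $0,1,\dots,t$. Give all the roots of generation $j$ the color $j-\frac12$, and color the copies by
\[
\phi(i,S)=
\begin{cases}
2t-i+\frac12 & \text{if } i\in S,\\
2t-i & \text{if } i\notin S \text{ and } i+1\in S,\\
i & \text{otherwise.}
\end{cases}
\]
The colors are the $4t+1$ multiples of $\frac12$ on $\Or$. It is enough to check that no edge joins two equal or two consecutive colors, for which we use Observation~\ref{obs:structure}. Each color class consists of roots of one generation or of copies of one vertex, so it is independent. The consecutive pairs are of three kinds.
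\begin{itemize}
\item The pairs $\{j-1,j-\frac12\}$ and $\{j-\frac12,j\}$, for $1\leq j\leq t$. One class consists of roots of generation $j$ and the other of copies $(i,S)$ with $j\notin S$.
\item The pairs $\{t,t+\frac12\}$, $\{2t,0\}$ and $\{2t-i,2t-i+\frac12\}$, for $1\leq i\leq t-1$. Both classes consist of copies of the same vertex.
\item The pairs $\{2t-j+\frac12,2t-j+1\}$, for $1\leq j\leq t$. Both classes consist of copies $(i,S)$ with $j\in S$.
\end{itemize}
In each case there is no edge between the two classes.
\end{proof}

Together with Corollary~\ref{cor:main}, this determines the order of the threshold.

\begin{corollary}
For every $t\geq1$ we have $t+2\leq n(t)\leq4t-1$.
\end{corollary}

\section{Remarks}

The factor 4 in Theorem~\ref{thm:main} has two sources. We compare two weightings, each with up to $t$ roots, and a root can lie in two windows. The latter does happen: in Proposition~\ref{prop:example} every root lies in two windows. Apart from the sphere, the proof uses only the adjacencies of the clique $X$ and the fact that the copies of a vertex are independent. It does not use, for instance, that the copies $(i,\{j\})$ and $(i',\{j'\})$ are adjacent whenever $i\neq i'$ and $j\neq j'$. We expect that such edges are needed to reach the conjectured constant. Two questions remain.

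\begin{problem}[the remaining cases of the conjecture of \cite{CHZ99}]
Is $\chi_c(M^t(K_n))=n+t$ whenever $n+t$ is odd and $t+3\leq n\leq4t-2$?
\end{problem}

\begin{problem}
Is there a constant $c$ such that every graph $G$ with at least $ct$ universal vertices, topologically tight or not, satisfies $\chi_c(M^t(G))=\chi(G)+t$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CHZ99} G.~J. Chang, L. Huang and X. Zhu. Circular chromatic numbers of Mycielski's graphs. \emph{Discrete Math.} 205 (1999), 23--37.

\bibitem{C11} P.-A. Chen. A new coloring theorem of Kneser graphs. \emph{J. Combin. Theory Ser. A} 118 (2011), 1062--1071.

\bibitem{F04} G. Fan. Circular chromatic number and Mycielski graphs. \emph{Combinatorica} 24 (2004), 127--135.

\bibitem{F52} K. Fan. A generalization of Tucker's combinatorial lemma with topological applications. \emph{Ann. of Math.} 56 (1952), 431--437.

\bibitem{GJS04} A. Gy\'arf\'as, T. Jensen and M. Stiebitz. On graphs with strongly independent color-classes. \emph{J. Graph Theory} 46 (2004), 1--14.

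\bibitem{HZ03} H. Hajiabolhassan and X. Zhu. Circular chromatic number and Mycielski construction. \emph{J. Graph Theory} 44 (2003), 106--115.

\bibitem{L04} D.~D.-F. Liu. Circular chromatic number for iterated Mycielski graphs. \emph{Discrete Math.} 285 (2004), 335--340.

\bibitem{MC08} Z. Ma and J. Cai. The circular chromatic number of the Mycielskian of $M^t(K_n)$. arXiv preprint.

\bibitem{Ma03} J. Matou\v{s}ek. \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.

\bibitem{Me05} F. Meunier. A topological lower bound for the circular chromatic number of Schrijver graphs. \emph{J. Graph Theory} 49 (2005), 257--261.

\bibitem{My55} J. Mycielski. Sur le coloriage des graphes. \emph{Colloq. Math.} 3 (1955), 161--162.

\bibitem{NPW26} R. Naserasr, C. Pujol and L. Wang. Winding number and circular coloring. arXiv preprint, June 2026.

\bibitem{ST06} G. Simonyi and G. Tardos. Local chromatic number, Ky Fan's theorem, and circular colorings. \emph{Combinatorica} 26 (2006), 587--626.

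\bibitem{S85} M. Stiebitz. \emph{Beitr\"age zur Theorie der f\"arbungskritischen Graphen}. Habilitation thesis, TH Ilmenau, 1985.

\bibitem{V88} A. Vince. Star chromatic number. \emph{J. Graph Theory} 12 (1988), 551--559.

\bibitem{Y96} D.~A. Youngs. 4-chromatic projective graphs. \emph{J. Graph Theory} 21 (1996), 219--227.

\end{thebibliography}

\end{document}
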